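\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Optimal Approximation of the Nash Social Welfare\\ via Ascending Percentage Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ items to $n$ strategic players with subadditive valuations, in the percentage fee model of Dobzinski, Oren and Vondr\'ak. They gave a randomized incentive-compatible mechanism that approximates the Nash Social Welfare within $O(m^{2/3})$ in polynomial time, and asked whether $O(\sqrt m)$ is possible.

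We show that it is, with a deterministic mechanism that uses only value queries. A randomized version, incentive compatible for every outcome of its coins, achieves $O(\sqrt{m/\log m})$. More precisely, its ratio is
\[
O\left(\frac{m}{n\ln m}\,\ln\Big(1+\frac{n^2\ln m}{m}\Big)\right).
\]
For all $n$ and $m$ this is optimal up to a constant factor among algorithms that make polynomially many value queries, even if they ignore incentives and running time. Our mechanisms are ascending auctions in which players compete by offering higher percentages, and a bid for a set always loses to a bid for a proper subset.
\end{abstract}

\section{Introduction}

A planner who wants to divide items fairly faces two obstacles. Good allocations are hard to compute, and the players may misreport the values on which the computation is based. For the Nash Social Welfare (NSW), the geometric mean of the players' values, the first obstacle has been studied at length. For subadditive valuations there are $O(n)$-approximation algorithms that use value queries \cite{BBKS20,CGM21}, and a constant-factor approximation that uses demand queries \cite{DLRV24}. See \cite{CFHLZ26} for recent work on the weighted objective. These algorithms assume that the valuations are reported honestly.

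Dobzinski, Oren and Vondr\'ak \cite{DOV26} addressed the second obstacle. They observed that ordinary payments cannot support a reasonable approximation of the NSW, and proposed that each player instead pay a fraction of the value she receives. Extending a mechanism of Cole, Gkatzelis and Goel \cite{CGG13}, they showed that such fees implement the exact optimum. They also designed polynomial-time mechanisms, but with weaker guarantees than value-query algorithms that ignore incentives.

This paper closes that gap. For subadditive valuations accessed by value queries, incentive compatibility and polynomial running time together cost only a constant factor.

\subsubsection*{The Model}

\paragraph{The setup.} There are $n$ players and a set $M$ of $m$ items. Player $i$ has a private valuation $v_i:2^M\to\mathbb R_{\ge0}$ that is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$. An \emph{XOS} valuation, that is, a maximum of non-negative additive functions, is a special case. An allocation is a tuple $(A_1,\dots,A_n)$ of disjoint sets, and its NSW is $(\prod_i v_i(A_i))^{1/n}$. We write $\OPT$ for the largest NSW. We assume $2\le n\le m$, since the other cases are trivial.

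\paragraph{Percentage fees.} As in \cite{DOV26}, a mechanism maps reported valuations to an allocation and to fees $p_i\in[0,1)$. The profit of player $i$ is $(1-p_i)v_i(A_i)$. The mechanism is \emph{incentive compatible} if reporting $v_i$ maximizes this profit, whatever valuations the others report. A randomized mechanism must have this property for every outcome of its coins.

\paragraph{Computation.} A \emph{value query} specifies $i$ and $S$ and returns $v_i(S)$. Polynomial time means polynomial in $n$, $m$ and the bit length of the answers, which for this purpose are rational numbers.

\subsubsection*{Our Results I: A Deterministic Mechanism}

Three approximation mechanisms for subadditive valuations appear in \cite{DOV26}. The first is deterministic, with ratio $O(n\log m)$ and running time $O(m^n)$. The second is randomized and runs in polynomial time, with ratio $O(\min(n^2,m/n))=O(m^{2/3})$. The third is randomized, with ratio $O(\min(n\log^2m,m/n))=O(\sqrt m\log m)$. It makes polynomially many value queries, but its running time is exponential in $n$. To our knowledge these are the best previous bounds. The first open question of \cite{DOV26} asks for a ratio of $m^{1/2}$ in polynomial time. We answer it in Subsection~\ref{sub:det}. Write $\log_2^+x=\max(0,\log_2x)$.

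\begin{theorem*}
For subadditive valuations there is a deterministic incentive-compatible mechanism in the percentage fee model with approximation ratio
\[
\min\Big(\frac{2m}{n},\ 24n+4n\log_2^+\frac{m}{n^2}\Big)\le 10\sqrt m.
\]
It runs in polynomial time and makes fewer than $2nm$ non-adaptive value queries.
\end{theorem*}

The mechanisms of \cite{DOV26} are maximal-in-range: they optimize the NSW exactly over a set of allocations chosen in advance. Some players need one particular item, while others need a large bundle. Their third mechanism accommodates both kinds by enumerating which bundles to break into single items, and this takes exponential time.

We avoid this optimization. The players bid for sets from a laminar family, and a set is broken as soon as anybody bids for a part of it, regardless of the fees offered. Competition for the same set is settled by raising the percentage. The process is a form of deferred acceptance \cite{GS62} with ascending prices \cite{KC82,DGS86}. The priority given to subsets ensures that a new bid displaces at most one player. This yields the \emph{law of aggregate demand} of Hatfield and Milgrom \cite{HM05}, which is the source of incentive compatibility. Laminar families have been used in auctions before, to make exact winner determination tractable \cite{RPH98}.

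\subsubsection*{Our Results II: The Optimal Ratio for Value Queries}

Running the same auction on a random laminar family gives a better ratio. Define
\[
\rho(n,m)=\frac{m}{n\ln m}\,\ln\Big(1+\frac{n^2\ln m}{m}\Big).
\]
This function is always at most $\min(n,\sqrt{m/\ln m})$. It is $\Theta(n)$ for $n\le\sqrt{m/\ln m}$, it is $\Theta(\sqrt m\log\log m/\log m)$ for $n=\sqrt m$, and it is $\Theta(m/n)$ for $n\ge m^{1/2+\varepsilon}$ with fixed $\varepsilon>0$. In Subsection~\ref{sub:rand} we prove our main result.

\begin{theorem*}
For subadditive valuations there is a randomized incentive-compatible mechanism in the percentage fee model with approximation ratio $O(\rho(n,m))$, with probability at least $1-2^{-n}$ and hence also in expectation. It runs in polynomial time, makes fewer than $2nm$ non-adaptive value queries, and always satisfies the bound of the previous theorem.
\end{theorem*}

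The random partition into $2n$ blocks that underlies this mechanism comes from the third mechanism of \cite{DOV26}, as does the observation that $n$ players can spoil at most $n$ blocks. To go below $\min(n,m/n)$ we compare a player's outcome with her \emph{best} unspoiled block, which can be much more valuable than a typical one.

Subsection~\ref{sub:lower} gives a matching lower bound for all $n$ and $m$.

\begin{theorem*}
Every randomized algorithm that makes polynomially many value queries has approximation ratio $\Omega(\rho(n,m))$ for the NSW, even for XOS valuations.
\end{theorem*}

In terms of $m$ alone, the optimal ratio is therefore $\Theta(\sqrt{m/\log m})$. The same ratio is known for the sum of the values: Qiu and Weinberg \cite{QW24} attain it with a maximal-in-range mechanism, matching the lower bound that follows from \cite{DNS10}. Their guarantee allows players to receive nothing, so it does not carry over to the NSW. Our lower bound uses the hidden-partition method of \cite{DNS10,MSV08}, which Barman et al.\ \cite{BBKS20} used to rule out an $O(n^{1-\varepsilon})$-approximation of the NSW. What we add to that method is a choice of parameters that is tight in the whole range.

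\section{An Ascending Auction in the Percentage Fee Model}\label{sec:auction}

In this section we define the auction for an arbitrary laminar family. We show that it ends quickly and is incentive compatible, and then derive the inequality on which both approximation guarantees rest.

Let $\cL$ be a family of nonempty subsets of $M$ that is chosen independently of the reports, contains all singletons, and is \emph{laminar}: any two of its sets are disjoint or nested. Such a family has fewer than $2m$ sets.

\begin{definition}
A \emph{bid} is a triple $(i,S,\ell)$, where $i\in\{1,\dots,n\}$ is a player, $S\in\cL$, and the \emph{level} $\ell$ is a non-negative integer. It is an offer by $i$ to take $S$ at the fee $1-2^{-\ell}$, so its \emph{profit} is $2^{-\ell}v_i(S)$. The bid $(i,S,\ell)$ \emph{beats} the bid $(i',S',\ell')$ if
\begin{itemize}
\item $S\subsetneq S'$, or
\item $S=S'$ and $(\ell,i)$ is lexicographically larger than $(\ell',i')$.
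\end{itemize}
A bid in a finite set $X$ of bids is \emph{standing} in $X$ if no bid of $X$ beats it. We denote the set of standing bids by $C(X)$.
\end{definition}

The \emph{list} of player $i$ consists of all her bids of positive profit, in non-increasing order of profit according to her report. Ties are broken by a fixed order on $\cL$. Only finitely many bids have profit above any positive number, so every bid of positive profit has a finite position on the list. The mechanism generates the lists from the reports and bids on behalf of the players.

\subsubsection*{The Algorithm}

\begin{enumerate}
\item Query $v_i(S)$ for every player $i$ and every $S\in\cL$.
\item Check whether the players can be matched to distinct items so that each has positive value for her item. If not, allocate nothing, set all fees to $0$, and stop.
\item Start with $X=\emptyset$. While some player has no bid in $C(X)$, choose such a player and add to $X$ the first bid on her list that is not yet in $X$.
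\item If the standing bid of player $i$ is $(i,A_i,\ell_i)$, give her $A_i$ at the fee $p_i=1-2^{-\ell_i}$.
\end{enumerate}

By subadditivity, a set of positive value contains an item of positive value. Thus the auction stops in Step 2 exactly when $\OPT=0$.

Bids are never removed from $X$, so a beaten bid stays beaten. A player bids only when all her earlier bids are beaten. Hence \emph{at all times her bids form a prefix of her list, and only the last of them can be standing}.

\begin{theorem}\label{thm:auction}
For subadditive valuations, the auction outputs an allocation and is incentive compatible in the percentage fee model. It makes fewer than $2nm$ non-adaptive value queries and runs in polynomial time.
\end{theorem}

The number of queries is $n|\cL|<2nm$. The next two subsections prove the other assertions.

\subsection{Feasibility and Running Time}

\begin{lemma}\label{lem:standing}
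Let $X$ be a finite set of bids.
\begin{enumerate}
\item[(a)] Every bid in $X\setminus C(X)$ is beaten by a bid in $C(X)$.
\item[(b)] Distinct bids in $C(X)$ are for disjoint sets.
\item[(c)] If $W\subseteq X$, then $|C(W)|\le|C(X)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Beating is a strict partial order and $X$ is finite, which gives (a). If the sets of two distinct bids intersect, they are nested, so one bid beats the other. This gives (b).

For (c), use (a) to map each $b\in C(W)$ to a bid of $C(X)$ that equals $b$ or beats it. The set of the image is a nonempty subset of the set of $b$. The bids of $C(W)$ are for disjoint sets by (b), so the map is injective.
\end{proof}

By (b), the sets $A_1,\dots,A_n$ form an allocation. To bound the running time, let $D$ be the least positive integer such that $v_i(S)<2^Dv_i(T)$ for all players $i$ and all $S,T\in\cL$ with $v_i(T)>0$. For rational values, $D$ is at most linear in their bit length.

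\begin{lemma}\label{lem:time}
However the players are chosen in Step 3, every submitted bid has level less than $nD$.
\end{lemma}

\begin{proof}
Let $\mu(i)$ be the item matched to $i$ in Step 2. Suppose that player $i_0$ is about to submit a bid of level at least $nD$, and let $X$ be the current set of bids.

Let $b=(i,S,\ell)$, with $\ell\ge D$, be either this new bid or a bid in $C(X)$. By the choice of $D$, the bid $(i,\{\mu(i)\},\ell-D)$ has strictly larger profit than $b$, so it is in $X$. A bid for a singleton can be beaten only by a bid for the same singleton of at least the same level. By Lemma~\ref{lem:standing}(a), $C(X)$ therefore contains a bid for $\{\mu(i)\}$ of level at least $\ell-D$.

Applying this $n$ times gives players $i_1,\dots,i_n$ such that $i_s$ has a standing bid for $\{\mu(i_{s-1})\}$ of level at least $(n-s)D$. None of them is $i_0$, who has no standing bid. Two of the $n+1$ players $i_0,\dots,i_n$ coincide. Choose $s<s'$ with $i_s=i_{s'}$ and $s$ as small as possible; then $s\ge1$. A player has at most one standing bid, so $\mu(i_{s-1})=\mu(i_{s'-1})$. Hence $i_{s-1}=i_{s'-1}$, contradicting the choice of $s$.
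\end{proof}

Step 3 thus has at most $n\cdot 2m\cdot nD$ iterations. A player's next bid is found by comparing her lowest unused levels for the sets in $\cL$. Step 2 is a bipartite matching problem. The running time is therefore polynomial.

\subsection{Incentive Compatibility}

In the terminology of Hatfield and Milgrom \cite{HM05}, the fact that beaten bids stay beaten is the substitutes condition, and Lemma~\ref{lem:standing}(c) is the law of aggregate demand. They showed that these two conditions make deferred acceptance strategy-proof for the proposing side, extending \cite{DF81,Roth82}. The next two lemmas are instances of that theory. We give direct proofs, which also cover the infinite lists and Step 2.

\begin{lemma}\label{lem:order}
The final set of bids does not depend on the choices of players in Step 3.
\end{lemma}

\begin{proof}
Let $X^*$ be the final set of one run. Suppose that another run submits a bid outside $X^*$, and consider the first time this happens. Let $i$ be the bidder and let $X\subseteq X^*$ be the current set. The bids of $i$ in $X$ and in $X^*$ are prefixes of her list, and her next bid is not in $X^*$, so the two prefixes are equal. One of these bids is standing in $X^*$, and hence in $X$. Then $i$ could not have been chosen. So the final set of the second run is contained in $X^*$, and equality follows by symmetry.
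\end{proof}

\begin{lemma}\label{lem:ic}
The auction is incentive compatible.
\end{lemma}

\begin{proof}
Fix a player $i$ with true valuation $v_i$, and fix the reports $v_{-i}$ of the others. Suppose that some other report gives her a strictly larger profit than the truth. This profit is positive, so that run passes Step 2. Let $X'$ be its final set of bids and let $y$ be her standing bid in $X'$. The resulting allocation gives every player a positive value under $(v_i,v_{-i})$. Hence the truthful run also passes Step 2.

By Lemma~\ref{lem:order}, we may carry out the truthful run so that $i$ is chosen only when all other players have standing bids. Let $x$ be her last bid in this run, and let $X$ be the set of bids just before she submits it. Then $|C(X)|=n-1$. The true profit of $y$ is larger than that of $x$, so $y\in X$.

Let $W=X\cap X'$. A bid of $W$ that is standing in $X$ or in $X'$ is also standing in $W$. In particular, $y\in C(W)$. Now consider a player $j\ne i$. Her bids in $X$ and in $X'$ are two nonempty prefixes of the same list. The first ends with a bid standing in $X$, and the second ends with a bid standing in $X'$. The last bid of the shorter prefix lies in $W$, and therefore in $C(W)$.

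Every player thus has a bid in $C(W)$. So $|C(W)|\ge n>|C(X)|$, which contradicts Lemma~\ref{lem:standing}(c).
\end{proof}

This completes the proof of Theorem~\ref{thm:auction}.

\subsection{Bounding the Nash Social Welfare}

From now on assume $\OPT>0$ and fix an optimal allocation $(O_1,\dots,O_n)$, independently of $\cL$. Let $\ALG$ be the NSW of the output $(A_1,\dots,A_n)$. Call a set $T\in\cL$ \emph{free} if none of $A_1,\dots,A_n$ is a subset of $T$.

A player could have had any free set without a fee, and any single item by raising its level. The next lemma turns this into a bound in which the fees cancel.

\begin{lemma}\label{lem:threshold}
There are numbers $\theta_1,\dots,\theta_n>0$ such that
\begin{enumerate}
\item[(a)] $v_i(T)\le\theta_i$ for every player $i$ and every free set $T$;
\item[(b)] $v_i(\{g\})\le\theta_i$ for every player $i$ and every $g\in O_i$;
\item[(c)] $(\prod_i\theta_i)^{1/n}\le2\,\ALG$.
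\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i=2^{-\ell_i}v_i(A_i)>0$ be the profit of player $i$. For an item $g$, put $P_g=2^{\ell_j}$ if $A_j=\{g\}$ for some $j$, and $P_g=1$ otherwise. Define
\[
\theta_i=2u_i\prod_{g\in O_i}P_g.
\]
A bid of $i$ with profit larger than $u_i$ was submitted and is not standing at the end. By Lemma~\ref{lem:standing}(a), it is beaten by one of the final standing bids.

If $T$ is free, none of these bids beats $(i,T,0)$. Hence $v_i(T)\le u_i\le\theta_i$. This proves (a), and also (b) when $\{g\}$ is free. If $\{g\}$ is not free, then $A_j=\{g\}$ for some $j$, and no final standing bid beats $(i,\{g\},\ell_j+1)$. Hence $v_i(\{g\})\le2P_gu_i$, which is at most $\theta_i$ for $g\in O_i$.

Finally, the sets $O_i$ are disjoint and $\prod_{g\in M}P_g\le\prod_j2^{\ell_j}$. Therefore
\[
\prod_i\theta_i\le2^n\prod_iu_i2^{\ell_i}=2^n\prod_iv_i(A_i).\qedhere
\]
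\end{proof}

Define the \emph{loss} of player $i$ to be $r_i=v_i(O_i)/\theta_i$. Part (c), and part (b) together with subadditivity, give
\begin{equation}\label{eq:loss}
\frac{\OPT}{\ALG}\le2\Big(\prod_ir_i\Big)^{1/n}\le\frac2n\sum_ir_i,
\qquad\text{and}\qquad r_i\le|O_i|.
\end{equation}

\section{Polynomial Time Approximation Mechanisms}

Both mechanisms run the auction of Section~\ref{sec:auction} on a family of the following kind.

\subsubsection*{The Algorithm}

\begin{itemize}
\item Without looking at the reports, partition $M$ into $2n$ \emph{blocks} $B_1,\dots,B_{2n}$, some of which may be empty. Put the nonempty blocks in $\cL$.
\item Recursively split each set of $\cL$ of size $s\ge2$ into two \emph{children} of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, using a fixed order of the items, and add the children to $\cL$.
\item Run the auction on $\cL$.
\end{itemize}

By Theorem~\ref{thm:auction}, every choice of blocks gives an incentive-compatible polynomial-time mechanism with fewer than $2nm$ non-adaptive queries. We analyze arbitrary blocks in Subsection~\ref{sub:det} and random blocks in Subsection~\ref{sub:rand}. Subsection~\ref{sub:lower} shows that random blocks are optimal.

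\subsection{A Deterministic $O(\sqrt m)$-Approximation Mechanism}\label{sub:det}

\begin{theorem}\label{thm:det}
For subadditive valuations and every partition into blocks,
\[
\frac{\OPT}{\ALG}\le\min\Big(\frac{2m}{n},\ 24n+4n\log_2^+\frac{m}{n^2}\Big)\le10\sqrt m.
\]
\end{theorem}

\begin{proof}
The bound $2m/n$ follows from \eqref{eq:loss}, since $\sum_i|O_i|\le m$.

For the second bound, let $\cP$ consist of the inclusion-maximal free sets and the singletons that are not free. This is a partition of $M$. By Lemma~\ref{lem:threshold} and monotonicity, $v_i(O_i\cap T)\le\theta_i$ for every $T\in\cP$. By subadditivity, $r_i$ is at most the number of parts that meet $O_i$. A part $T$ meets at most $\min(n,|T|)$ of the sets $O_i$, so
\begin{equation}\label{eq:parts}
\sum_ir_i\le\sum_{T\in\cP}\min(n,|T|).
\end{equation}

The free blocks contribute at most $2n^2$ to this sum. Every other maximal free set has a parent that is not free, and we charge its contribution to that parent. We charge the contribution of a non-free singleton to itself. In this way each non-free set $T$ is charged at most $\min(2n,|T|)$.

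Define the \emph{height} of $T\in\cL$ to be $\lceil\log_2|T|\rceil$. A child has smaller height than its parent, so distinct sets of the same height are disjoint. A set of height $a$ has size in $(2^{a-1},2^a]$, so there are at most $2m/2^a$ such sets. At most $n$ of them are not free, since each non-free set contains some $A_j$. The total charge at height $a$ is thus at most $\min(n,2m/2^a)\cdot\min(2n,2^a)$. By \eqref{eq:parts},
\[
\frac1n\sum_ir_i\le2n+\sum_{a\ge0}\min\Big(2^a,\ 2n,\ \frac{4m}{2^a}\Big).
\]
The terms with $2^a\le2n$ sum to at most $4n$, and so do the terms with $2^a\ge2m/n$. There are at most $1+\log_2^+(m/n^2)$ other terms, each at most $2n$. The right-hand side is therefore at most $12n+2n\log_2^+(m/n^2)$, and \eqref{eq:loss} gives the second bound.

Finally, let $x=\sqrt m/n$. If $x\le5$, the first bound is $2x\sqrt m\le10\sqrt m$. If $x>5$, then $\log_2x\le x/2$, and the second bound is $\sqrt m\,(24+8\log_2x)/x<9\sqrt m$.
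\end{proof}

No fixed laminar family gives a ratio of $o(\sqrt m)$. To see this, take $m=n^2$ and order the items so that every set of $\cL$ is an interval. Let player $i$ be additive, with value $1$ for the items in positions congruent to $i$ modulo $n$ and $0$ for the rest. Then $\OPT=n$, whereas $v_i(A_i)\le|A_i|/n+1$ implies $\ALG\le2$.

\subsection{An Optimal Randomized Mechanism}\label{sub:rand}

We now place each item in one of the $2n$ blocks independently and uniformly at random. We have not optimized the constant in the following theorem.

\begin{theorem}\label{thm:rand}
For subadditive valuations and random blocks, with probability at least $1-2^{-n}$,
\[
\frac{\OPT}{\ALG}\le1152\,\rho(n,m).
\]
\end{theorem}

In the rest of the paper we write
\[
k=\frac mn,\qquad z=\frac{n^2\ln m}{m},\qquad\lambda=\ln(1+z),\qquad\text{so that}\qquad
\rho=\rho(n,m)=\frac{k\lambda}{\ln m}=\frac{n\lambda}{z}.
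\]
We will use the bounds
\begin{equation}\label{eq:rho}
1\le\rho\le\min\big(n,\sqrt{m/\ln m}\big)\qquad\text{and}\qquad\frac n\rho\le1+z.
\end{equation}
All but the first follow from $z/(1+z)\le\ln(1+z)\le\min(z,\sqrt z)$. For the first, note that $\ln(1+z)/z$ is decreasing in $z$. If $n\ge3$, then $z\le n\ln n$, so $\rho\ge\ln(1+n\ln n)/\ln n\ge1$. If $n=2$, then $z\le4/e<2$, so $\rho\ge\ln3>1$.

Each allocated set lies inside one block. Hence at least $n$ blocks are free or empty. By Lemma~\ref{lem:threshold}(a), there is a set $J^*\subseteq\{1,\dots,2n\}$ of size $n$ such that
\begin{equation}\label{eq:free}
v_i(B_j)\le\theta_i\qquad\text{for all players $i$ and all $j\in J^*$}.
\end{equation}
Both $J^*$ and the numbers $\theta_i$ depend on the random partition, so our estimates must hold for all possible $J^*$ at once. We first prove a ratio of $O(n)$ by considering a typical block. We then prove a ratio of $O(\rho)$ for $n\ge24\rho$ by considering the best block in $J^*$.

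\subsubsection*{A Typical Block}

A \emph{$p$-sample} of a set $O$ contains each item of $O$ independently with probability $p$. The next lemma is a form of a known concentration bound for subadditive functions. Its derivation from Talagrand's inequality follows Schechtman \cite{Sch03}, and such bounds were applied to the NSW in \cite{DLRV24}.

\begin{lemma}\label{lem:tail}
Let $v$ be a subadditive valuation, let $\theta>0$, and suppose $v(\{g\})\le\theta$ for all $g\in O$. If $q\ge2$ is an integer and $S$ is a $(1/q)$-sample of $O$, then
\[
\Pr[v(S)\le\theta]\le2^{\,1-v(O)/(2q\theta)}.
\]
\end{lemma}

\begin{proof}
We use the two-point case of Talagrand's inequality on control by several points.

\begin{claim*}[{\cite[Theorem 3.1.1]{Tal95}}]
Let $x\in\{0,1\}^O$ have independent coordinates, and let $\cD\subseteq\{0,1\}^O$ have positive probability. Define $f(x)=\min_{y,y'\in\cD}|\{g:x_g\notin\{y_g,y'_g\}\}|$. Then $\E[2^{f(x)}]\le\Pr[x\in\cD]^{-2}$.
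\end{claim*}

Identify sets with their indicator vectors and take $\cD=\{Y\subseteq O:v(Y)\le\theta\}$, which contains $\emptyset$. Every set $S\subseteq O$ is covered by two members of $\cD$ and at most $f(S)$ further items. Hence $v(S)\le(2+f(S))\theta$.

The sample $S$ is distributed as one part of a uniformly random partition of $O$ into $q$ parts, so $\E[v(S)]\ge v(O)/q$ by subadditivity. Thus $\E[f(S)]\ge v(O)/(q\theta)-2$. By the claim and Jensen's inequality, $\Pr[S\in\cD]\le2^{-\E[f(S)]/2}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:linear}
With probability at least $1-2^{-n}$, we have $\OPT/\ALG\le48n$.
\end{lemma}

\begin{proof}
Let $\tau_i>0$ be the larger of $\max_{g\in O_i}v_i(\{g\})$ and the $n$-th smallest of the $2n$ numbers $v_i(O_i\cap B_j)$. By Lemma~\ref{lem:threshold}(b) and \eqref{eq:free}, $\theta_i\ge\tau_i$. Hence $r_i\le4nZ_i$, where
\[
Z_i=\frac{v_i(O_i)}{4n\tau_i}.
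\]
The variable $Z_i$ depends only on the placement of the items of $O_i$, so $Z_1,\dots,Z_n$ are independent.

Fix $x>0$ and put $\theta=v_i(O_i)/(4nx)$. The event $Z_i\ge x$ is the event $\tau_i\le\theta$. It is impossible if some item of $O_i$ is worth more than $\theta$ to player $i$. Otherwise it requires $v_i(O_i\cap B_j)\le\theta$ for at least $n$ of the $2n$ blocks. By Lemma~\ref{lem:tail} with $q=2n$, each block has this property with probability at most $2^{1-x}$. Markov's inequality gives $\Pr[Z_i\ge x]\le2^{2-x}$.

Consequently $\E[2^{Z_i/2}]\le2+\int_2^\infty4y^{-2}\,dy=4$, and by independence
\[
\Pr\Big[\sum_iZ_i>6n\Big]\le4^n\cdot2^{-3n}=2^{-n}.
\]
When $\sum_iZ_i\le6n$, inequality \eqref{eq:loss} gives $\OPT/\ALG\le8\sum_iZ_i\le48n$.
\end{proof}

\subsubsection*{The Best Block}

A block is a $(1/2n)$-sample, but it has some chance of being as valuable as a denser sample. The next lemma quantifies this for a fixed collection of $n$ blocks.

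\begin{lemma}\label{lem:best}
Let $v$ be a subadditive valuation and let $O$ be a fixed set with $v(O)>0$ and $|O|\le2k$. Let $q$ be an integer with $2\le q\le2n$, put $\sigma=v(O)/(4q)$, and suppose $v(\{g\})\le\sigma$ for all $g\in O$. Then for every fixed set $J$ of $n$ block indices,
\[
\Pr\big[v(O\cap B_j)\le\sigma\text{ for all }j\in J\big]\le e^{-\gamma n},
\qquad\text{where }\gamma=\frac14\Big(\frac q{2n}\Big)^{8k/q}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tail}, a $(1/q)$-sample $S$ of $O$ has $v(S)>\sigma$ with probability at least $1/2$. By Markov's inequality, $|S|>8k/q$ with probability at most $1/4$. So the sets $S$ with $v(S)>\sigma$ and $|S|\le8k/q$ have total probability at least $1/4$. When the sampling rate is lowered to $1/(2n)$, the probability of each such set is multiplied by
\[
\Big(\frac q{2n}\Big)^{|S|}\Big(\frac{1-1/(2n)}{1-1/q}\Big)^{|O|-|S|}\ge\Big(\frac q{2n}\Big)^{8k/q}.
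\]
Hence $\Pr[v(O\cap B_j)>\sigma]\ge\gamma$ for each $j$.

It remains to show that the probability in the lemma does not decrease if the blocks are replaced by independent samples. This is the negative dependence of balls and bins \cite{DR98}, and here is a direct argument. Change the rule for one item $g\in O$ at a time, so that $g$ joins each block independently with probability $1/(2n)$. Condition on the placement of all other items. If the event already fails without $g$, it fails under both rules, by monotonicity. Otherwise it holds exactly when $g$ avoids a certain set $F\subseteq J$ of blocks. This has probability $1-|F|/(2n)$ under the old rule, and probability $(1-1/(2n))^{|F|}\ge1-|F|/(2n)$ under the new one.

After all items are changed, the sets $O\cap B_j$ are independent and have their original distributions. The probability is then at most $(1-\gamma)^n\le e^{-\gamma n}$.
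\end{proof}

The auction may spoil all the good blocks of a particular player. We show that it cannot do so for many players at once.

\begin{lemma}\label{lem:dense}
If $n\ge24\rho$, then with probability at least $1-2^{-n}$ we have $\OPT/\ALG\le832\rho$.
\end{lemma}

\begin{proof}
We first fix the parameters. By \eqref{eq:rho}, $1+z\ge24$, so $\lambda\ge3$. Since $\ln m\le3m^{1/3}$, we also have $n^2=zm/\ln m\ge m^{2/3}$, that is, $m\le n^3$. It follows that
\begin{equation}\label{eq:k}
k=\frac{\rho\ln m}{\lambda}\le\rho\ln n\le\rho\sqrt n.
\end{equation}
Let $q=\lceil48\rho\rceil$. Then $2\le q\le2n$ and $q\le49\rho$. Moreover,
\[
\frac{8k}q\le\frac{k}{6\rho}=\frac{\ln m}{6\lambda}
\qquad\text{and}\qquad
0\le\ln\frac{2n}q\le\ln\frac n\rho\le\lambda.
\]
So the number $\gamma$ in Lemma~\ref{lem:best} satisfies $\gamma\ge\frac14m^{-1/6}\ge\frac14n^{-1/2}$.

Before the blocks are drawn, split each $O_i$ into $s_i=\lceil|O_i|/k\rceil$ pieces of size at most $\lceil k\rceil\le2k$, and let $O_i'$ be a piece of largest value to $i$. Then $v_i(O_i')\ge v_i(O_i)/s_i$, and $\sum_is_i\le m/k+n=2n$. Put $\sigma_i=v_i(O_i')/(4q)$.

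For a set $J$ of $n$ block indices, say that player $i$ \emph{misses} $J$ if
\[
v_i(\{g\})\le\sigma_i\ \text{ for all }g\in O_i'
\qquad\text{and}\qquad
v_i(O_i'\cap B_j)\le\sigma_i\ \text{ for all }j\in J.
\]

\begin{claim*}
With probability at least $1-2^{-n}$, every set $J$ of $n$ indices is missed by fewer than $12\sqrt n$ players.
\end{claim*}

To prove the claim, fix $J$. The first condition above does not depend on the blocks, so by Lemma~\ref{lem:best} each player misses $J$ with probability at most $e^{-\sqrt n/4}$. These events are independent, because the sets $O_i'$ are disjoint. A fixed set of at least $12\sqrt n$ players therefore all miss $J$ with probability at most $e^{-3n}$. There are at most $4^n$ choices of $J$ and $2^n$ sets of players. Since $8^ne^{-3n}\le2^{-n}$, the claim follows from the union bound.

Suppose that the event in the claim holds, and apply it to $J^*$. If player $i$ does not miss $J^*$, then $\theta_i>\sigma_i$, by Lemma~\ref{lem:threshold}(b) or by \eqref{eq:free}. In this case $r_i/s_i\le4q$. If she misses $J^*$, we still have $r_i/s_i\le|O_i|/s_i\le k$. By \eqref{eq:k},
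\[
\frac1n\sum_i\frac{r_i}{s_i}\le4q+\frac{12k}{\sqrt n}\le196\rho+12\rho=208\rho.
\]
Now \eqref{eq:loss} and two applications of the AM-GM inequality give
\[
\frac{\OPT}{\ALG}\le2\Big(\prod_is_i\Big)^{1/n}\Big(\prod_i\frac{r_i}{s_i}\Big)^{1/n}\le2\cdot2\cdot208\rho=832\rho.\qedhere
\]
\end{proof}

Theorem~\ref{thm:rand} follows from Lemma~\ref{lem:linear} when $n<24\rho$, since then $48n<1152\rho$, and from Lemma~\ref{lem:dense} otherwise.

In terms of $m$ alone, the ratio is $O(\sqrt{m/\log m})$ with probability at least $1-2^{-m^{1/3}}$. For $n\ge m^{1/3}$ this follows from Theorem~\ref{thm:rand} and \eqref{eq:rho}. For smaller $n$, Theorem~\ref{thm:det} gives $O(m^{1/3}\log m)$ with certainty.

\subsection{An Impossibility Result for Value Queries with XOS Valuations}\label{sub:lower}

We now show that Theorem~\ref{thm:rand} is tight. Following \cite{DNS10,MSV08,BBKS20}, we hide a valuable set for each player behind a valuation that depends only on the size of the bundle. The algorithm may be adaptive, may run for unbounded time, and need not be incentive compatible.

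\begin{theorem}\label{thm:lower}
Let $c\ge1$ be an integer and let $2\le n\le m$. For every randomized algorithm that makes at most $m^c$ value queries, there is an instance with XOS valuations and $\OPT>0$ on which, with probability at least $1-m^{-2}$, the output has NSW at most
\[
\frac{4(c+4)}{\rho(n,m)}\,\OPT.
\]
On this instance the expected NSW is at most $(4c+17)\,\OPT/\rho(n,m)$.
\end{theorem}

\begin{proof}
Choose disjoint sets $H_1,\dots,H_n\subseteq M$ of size $\lfloor k\rfloor$ uniformly at random. Define $\phi(\emptyset)=0$, and
\[
\phi(S)=\frac{(c+3)k+|S|}{\lfloor\rho\rfloor}\quad\text{for }S\ne\emptyset,
\qquad\qquad
v_i(S)=\max\big(\phi(S),\,|S\cap H_i|\big).
\]
The function $\phi$ is the maximum over $g\in M$ of the additive functions
\[
S\mapsto\frac{(c+3)k\,|S\cap\{g\}|+|S|}{\lfloor\rho\rfloor}.
\]
So $\phi$ and all the $v_i$ are XOS. For fixed $c$, their values have $O(\log m)$ bits. Giving $H_i$ to player $i$ shows that $\OPT\ge\lfloor k\rfloor\ge k/2$.

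Fix a player $i$ and a nonempty set $S$. Every set $T$ satisfies $\Pr[T\subseteq H_i]\le n^{-|T|}$. Since $e^\lambda=1+z$,
\[
\E\big[e^{\lambda|S\cap H_i|}\big]=\sum_{T\subseteq S}z^{|T|}\Pr[T\subseteq H_i]\le\Big(1+\frac zn\Big)^{|S|}\le e^{z|S|/n}.
\]
The identities $\lambda k/\rho=\ln m$ and $\lambda/\rho=z/n$ give $\lambda\phi(S)\ge(c+3)\ln m+z|S|/n$. By Markov's inequality,
\begin{equation}\label{eq:hide}
\Pr[v_i(S)\ne\phi(S)]=\Pr\big[|S\cap H_i|>\phi(S)\big]\le m^{-(c+3)}.
\end{equation}
This also holds for $S=\emptyset$.

Fix the coins of the algorithm and run it on the instance in which every valuation is $\phi$. This determines at most $m^c$ queries and an output $(A_1,\dots,A_n)$, none of which depends on the sets $H_i$. Apply \eqref{eq:hide} to these queries and to the $n$ pairs $(i,A_i)$. Since $m^c+n\le m^{c+1}$, with probability at least $1-m^{-2}$ the valuations $v_i$ agree with $\phi$ on all of them. In that case the algorithm makes the same queries and returns the same allocation on $(v_1,\dots,v_n)$. By the AM-GM inequality, its NSW is at most
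\[
\frac1n\sum_i\phi(A_i)\le\frac{(c+4)k}{\lfloor\rho\rfloor}\le\frac{4(c+4)}\rho\,\OPT.
\]
This holds for every outcome of the coins. By averaging, for some fixed $H_1,\dots,H_n$ the bound holds with probability at least $1-m^{-2}$ over the coins. The statement about the expectation follows because the NSW never exceeds $\OPT$ and $m^{-2}\le1/\rho$.
\end{proof}

\section{Conclusion and Open Questions}

For subadditive valuations and polynomially many value queries, the best approximation ratio for the Nash Social Welfare is $\Theta(\rho(n,m))$, and a polynomial-time incentive-compatible mechanism with percentage fees attains it.

The optimal mechanism is randomized, and we do not know whether this is necessary. Our deterministic guarantee exceeds the optimal one by a factor of $O(\sqrt{\log m})$ when both are expressed in terms of $m$ alone, and by $O(\log m)$ for a constant number of players. The example after Theorem~\ref{thm:det} shows that a better fixed laminar family cannot close the first gap.

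Theorem~\ref{thm:lower} does not apply to demand queries or to submodular valuations. In both cases constant-factor approximations exist without incentives \cite{DLRV24,LV21}. It remains open, in the spirit of the other questions of \cite{DOV26}, whether an efficient incentive-compatible mechanism can achieve a ratio of $m^{1/2-\varepsilon}$ in either setting.

\begin{thebibliography}{99}

\bibitem{BBKS20} S.~Barman, U.~Bhaskar, A.~Krishna and R.~G.~Sundaram. Tight approximation algorithms for $p$-mean welfare under subadditive valuations. In \emph{ESA}, 2020. arXiv:2005.07370.

\bibitem{CGM21} B.~R.~Chaudhury, J.~Garg and R.~Mehta. Fair and efficient allocations under subadditive valuations. In \emph{AAAI}, 2021.

\bibitem{CFHLZ26} Y.~Chen, Y.~Feng, W.~Hu, S.~Li and R.~Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.

\bibitem{CGG13} R.~Cole, V.~Gkatzelis and G.~Goel. Mechanism design for fair division: allocating divisible items without payments. In \emph{EC}, 2013.

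\bibitem{DGS86} G.~Demange, D.~Gale and M.~Sotomayor. Multi-item auctions. \emph{Journal of Political Economy}, 94(4), 1986.

\bibitem{DLRV24} S.~Dobzinski, W.~Li, A.~Rubinstein and J.~Vondr\'ak. A constant-factor approximation for Nash social welfare with subadditive valuations. In \emph{STOC}, 2024. arXiv:2309.04656.

\bibitem{DNS10} S.~Dobzinski, N.~Nisan and M.~Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 35(1), 2010.

\bibitem{DOV26} S.~Dobzinski, S.~Oren and J.~Vondr\'ak. Fairness and incentive compatibility via percentage fees. \emph{TheoretiCS}, Article 12, 2026. Preliminary version in EC 2023. arXiv:2402.14173.

\bibitem{DR98} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures \& Algorithms}, 13(2), 1998.

\bibitem{DF81} L.~E.~Dubins and D.~A.~Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly}, 88(7), 1981.

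\bibitem{GS62} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem{HM05} J.~W.~Hatfield and P.~R.~Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4):913--935, 2005.

\bibitem{KC82} A.~S.~Kelso and V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.

\bibitem{LV21} W.~Li and J.~Vondr\'ak. A constant-factor approximation algorithm for Nash social welfare with submodular valuations. In \emph{FOCS}, 2021. arXiv:2103.10536.

\bibitem{MSV08} V.~Mirrokni, M.~Schapira and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\bibitem{QW24} F.~V.~Qiu and S.~M.~Weinberg. Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. In \emph{STOC}, 2024. arXiv:2404.00831.

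\bibitem{Roth82} A.~E.~Roth. The economics of matching: stability and incentives. \emph{Mathematics of Operations Research}, 7(4), 1982.

\bibitem{RPH98} M.~H.~Rothkopf, A.~Peke\v{c} and R.~M.~Harstad. Computationally manageable combinational auctions. \emph{Management Science}, 44(8), 1998.

\bibitem{Sch03} G.~Schechtman. Concentration, results and applications. In \emph{Handbook of the Geometry of Banach Spaces}, volume 2. Elsevier, 2003.

\bibitem{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

\end{thebibliography}
\end{document}
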